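\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\title[The Schatten class criterion for the canonical solution to $\bar\partial$]
{An elementary proof of the Schatten class criterion for the canonical
solution operator to $\bar\partial$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin and Ortega-Cerd\`a determined the Schatten classes that contain the
canonical solution operator to $\bar\partial$ on $L^2(e^{-2\phi})$ when
$\Delta\phi$ is a doubling measure. We give a short self-contained proof of their
theorem, with no estimates for the Bergman kernel or for the kernel of the
solution operator. The proof counts the singular values, from above by averaging
over discs and from below by means of bump functions.
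\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a subharmonic function on $\C$ such that $\mu=\Delta\phi$ is a
nonzero doubling measure, and let $\rho(z)$ be the radius determined by
$\mu(D(z,\rho(z)))=1$. No smoothness is assumed. We write $m$ for Lebesgue
measure and $L^2(e^{-2\phi})$ for the Hilbert space with norm
$$
\|f\|_\phi^2=\int_\C |f|^2e^{-2\phi}\,dm .
$$
If $f$ lies in this space and $\bar\partial u=f$ can be solved in it, then $Nf$
denotes the solution of least norm. When we say that the canonical solution
operator $N$ is bounded, or lies in a Schatten class $\mathcal S^p$, it is
understood that $N$ is defined on the whole space.

Marzo and Ortega-Cerd\`a \cite{jj}, following work of Christ \cite{christ} and of
Haslinger and Helffer \cite{hh}, showed that compactness of $N$ is equivalent to
$\rho$ vanishing at infinity. Constantin and Ortega-Cerd\`a \cite{coc} then proved
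that $N$ is never Hilbert--Schmidt, and that for $p>2$ it lies in $\mathcal S^p$
exactly when
\begin{equation}\label{crit}
\int_\C\rho^{p-2}\,dm<\infty .
\end{equation}
They obtain the necessity by testing a Hankel operator on reproducing kernels, and
the sufficiency from Russo's theorem on integral operators \cite{russo}. Both
halves depend on the pointwise kernel estimates of \cite{jj}, which in turn use the
peak functions and the regularization theorem of \cite{mmoc} and the $L^2$
estimates of H\"ormander and Berndtsson. The study of Hankel operators has since
been carried much further (see \cite{ahv,bemn,lwx}). Those operators act on
holomorphic functions only, and we neither use nor reprove results about them.

In this note we prove the theorem on $N$, in full generality, without any of these
tools. We rely only on textbook facts: Weyl's lemma, harmonic functions on a disc,
and basic Hilbert space theory. The argument also gives more. If $n(t,N)$ is the
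number of singular values of $N$ exceeding $t$, we find that
\begin{equation}\label{count}
\frac{m\{\rho>Ct\}}{Ct^2}\le n(t,N)\le \frac{C\,m\{\rho>t/C\}}{t^2},\qquad t>0 .
\end{equation}
Integration against $t^{p-1}dt$ produces both the condition (\ref{crit}) and the
restriction $p>2$.

We first smooth the weight by an explicit formula and pass by duality to test
functions. The main step is then to approximate a test function by its averages
over discs of radius $t$, taken with a suitable phase, where the Laplacian of the
weight is less than $t^{-2}$, and by zero elsewhere. The fundamental theorem of
calculus controls the error, and the Hilbert--Schmidt norm of the approximating
operator gives the upper bound in (\ref{count}). The lower bound comes from bump
functions with disjoint supports.

These ideas have precedents. The link between $N$ and a magnetic Schr\"odinger
operator is exploited in \cite{christ,hh}. Estimates of the form (\ref{count}),
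with lower bounds from disjoint test functions, go back to Fefferman and Phong
\cite{fefferman}. Shen \cite{shen} proved them for magnetic operators under reverse
H\"older hypotheses (see also \cite{lpr}). Simon \cite{simon} proves discreteness
of spectrum by splitting off a Hilbert--Schmidt operator on a sublevel set of the
potential, and we borrow this device. He works with the heat semigroup. Here that
route would call for the diamagnetic and Golden--Thompson inequalities
(cf.\ \cite{ahs}), and averaging over discs makes both unnecessary.

\section{Preliminaries}

The doubling condition reads $\mu(D(z,2r))\le C_\mu\,\mu(D(z,r))$ for all $z$ and
$r$. The constants implicit in $\lesssim$ and $\sim$ depend only on $C_\mu$, and on
$p$ where it occurs. We need two simple consequences of doubling. The discs
$D(z,r)$ and $D(z+2r,r)$ are disjoint subsets of $D(z,3r)$, and
$D(z,r)\subset D(z+2r,4r)$. Hence
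\begin{equation}\label{reverse}
\mu(D(z,r))\le\theta\,\mu(D(z,3r)),\qquad \theta=(1+C_\mu^{-2})^{-1}<1 ;
\end{equation}
in particular $\mu$ has no atoms. Also, every disc has positive mass, so a disc of
mass one cannot contain the closure of another. This means that
\begin{equation}\label{lip}
|\rho(z)-\rho(\zeta)|\le|z-\zeta| .
\end{equation}

The first lemma is part of \cite[Theorem 14]{mmoc}. We prove it directly, by
spreading the mass at each point $\zeta$ over the disc $D(\zeta,\rho(\zeta)/2)$.
Modifying a weight by a compactly supported logarithmic kernel is a familiar
technique; compare \cite{boc}.

\begin{Lemma}\label{smooth}
There is a real $\psi\in C^\infty(\C)$ with $|\psi-\phi|\lesssim1$ a.e.\ and
$\Delta\psi\sim\rho^{-2}$.
\end{Lemma}

\begin{proof}
Fix a smooth radial function $\sigma$ of integral one, positive for $|z|<1/2$ and
zero elsewhere. Let $G=\frac1{2\pi}\log|z|$ and $k=\sigma*G-G$, so that
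$\Delta k=\sigma-\delta_0$. By the mean value property $k(z)=0$ for $|z|\ge1/2$,
and $|k(z)|\lesssim\log(1/|z|)$ for $|z|<1/2$ because $\sigma*G$ is smooth. Put
$$
b(z)=\int_\C k\Bigl(\frac{z-\zeta}{\rho(\zeta)}\Bigr)\,d\mu(\zeta),\qquad
B(z)=\int_\C \sigma\Bigl(\frac{z-\zeta}{\rho(\zeta)}\Bigr)
\frac{d\mu(\zeta)}{\rho(\zeta)^2}.
$$
Only points with $|z-\zeta|<\rho(\zeta)/2$ contribute, and by (\ref{lip}) they
satisfy
$$
\tfrac23\rho(z)<\rho(\zeta)<2\rho(z),\qquad |z-\zeta|<\rho(z).
$$
It follows that $B\lesssim\rho^{-2}$ and, differentiating under the integral, that
$B$ is smooth. If $|z-\zeta|<\rho(z)/4$, then $|z-\zeta|<\rho(\zeta)/3$, so that
$$
B(z)\gtrsim\rho(z)^{-2}\mu\bigl(D(z,\rho(z)/4)\bigr)\gtrsim\rho(z)^{-2}.
$$
Splitting $D(z,\rho(z))$ into annuli with radii $3^{-j}\rho(z)$ and using
(\ref{reverse}), we see that the integral defining $b$ converges absolutely, with
$$
|b(z)|\lesssim\int_{D(z,\rho(z))}\log\frac{2\rho(z)}{|z-\zeta|}\,d\mu(\zeta)
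\lesssim\sum_{j\ge0}(j+1)\theta^j\lesssim1 .
$$
By Fubini's theorem $\Delta b=B-\mu$ as distributions. Thus $\Delta(\phi+b)=B$, and
by Weyl's lemma $\phi+b$ agrees a.e.\ with a smooth function $\psi$.
\end{proof}

For a bounded operator $T$ on a Hilbert space and $t>0$, let $n(t,T)$ be the
supremum of $\dim V$ over the finite-dimensional subspaces $V$ such that
$\|Tx\|>t\|x\|$ for all $x\in V\setminus\{0\}$. By the min-max principle this is
the rank of the spectral projection of $(T^*T)^{1/2}$ for $(t,\infty)$. Thus
$n(t,T)=n(t,T^*)$, the operator is compact exactly when $n(t,T)$ is finite for all
$t$, and
\begin{equation}\label{layer}
\|T\|_{\mathcal S^p}^p=p\int_0^\infty t^{p-1}n(t,T)\,dt,\qquad 0<p<\infty,
\end{equation}
the integral being infinite when $T\notin\mathcal S^p$.

Next we recall the duality behind the $L^2$ method \cite{hormander}. From now on
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2=L^2(\C,dm)$. Given a
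smooth real $\psi$, let $N_\psi$ be the canonical solution operator on
$L^2(e^{-2\psi})$, and set
$$
Lw=-e^{\psi}\partial(e^{-\psi}w),\qquad w\in C_c^\infty(\C).
$$
Let $\nu(t)$ be the supremum of $\dim V$ over the finite-dimensional subspaces
$V\subset C_c^\infty(\C)$ such that
$$
\|w\|>t\|Lw\|\quad\text{for all } w\in V\setminus\{0\}.
$$

\begin{Lemma}\label{dual}
If $\nu(t)=0$ for some $t$, then $N_\psi$ is bounded. If $N_\psi$ is bounded, then
$n(t,N_\psi)=\nu(t)$ for all $t>0$.
\end{Lemma}

\begin{proof}
The operator $N_\psi$ is unitarily equivalent to $S=e^{-\psi}N_\psi e^{\psi}$ on
$L^2$. For $u,f\in L^2$, the equation $\bar\partial(e^\psi u)=e^\psi f$ means that
\begin{equation}\label{weak}
\langle u,Lw\rangle=\langle f,w\rangle,\qquad w\in C_c^\infty .
\end{equation}
Only the projection of $u$ onto the closure $R$ of $L(C_c^\infty)$ enters here, so
the least solution $Sf$ lies in $R$. If $\nu(t)=0$, then $\|w\|\le t\|Lw\|$ for all
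$w$, and for each $f$ the Riesz representation theorem gives a solution of
(\ref{weak}) with $\|u\|\le t\|f\|$.

If $S$ is bounded, then $S^*=0$ on $R^\perp$, and $S^*Lw=w$ by (\ref{weak}).
Suppose that $\|S^*x\|>t\|x\|$ on $V\setminus\{0\}$, where $\dim V<\infty$. This
inequality and the dimension are preserved when we project $V$ onto $R$, and again
when we slightly perturb a basis. So $n(t,S^*)$ can be computed with subspaces of
$L(C_c^\infty)$ alone, and this gives $\nu(t)$.
\end{proof}

\section{The adjoint of $\bar\partial$ on test functions}

In this section $\psi$ is any smooth subharmonic function; doubling plays no role.
Let $A=(\psi_y,-\psi_x)$ and $\nabla_A=\nabla+iA$. The components
$X=\partial_x+i\psi_y$ and $Y=\partial_y-i\psi_x$ of $\nabla_A$ are skew-symmetric
on $C_c^\infty$, and
$$
-2L=X-iY,\qquad XY-YX=-i\Delta\psi .
$$
Hence $4L^*L=-(X+iY)(X-iY)=-X^2-Y^2+\Delta\psi$ on test functions. This is the
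classical identity (see \cite[Section 2]{hh})
\begin{equation}\label{identity}
4\|Lw\|^2=\|\nabla_Aw\|^2+\int_\C|w|^2\Delta\psi\,dm,\qquad w\in C_c^\infty .
\end{equation}

The next proof uses the pseudo-Poincar\'e inequality for averages over discs
\cite{saloff}, with translation replaced by parallel transport, as is customary
for magnetic Sobolev spaces (see e.g.\ \cite{nvs}).

\begin{Proposition}\label{upper}
For every $t>0$,
$$
\nu(4t)\le\frac{4}{\pi t^2}\,m\{\Delta\psi<t^{-2}\}.
$$
\end{Proposition}

\begin{proof}
We may assume that $E=\{\Delta\psi<t^{-2}\}$ has finite area. For $h\in\C=\R^2$
define an isometry of $L^2$ by
$$
U_hw(z)=\exp\Bigl(i\int_0^1h\cdot A(z+\tau h)\,d\tau\Bigr)\,w(z+h).
$$
The phase in $U_{sh}$ is $\int_0^sh\cdot A(z+\tau h)\,d\tau$, so for
$w\in C_c^\infty$ we have $\frac{d}{ds}U_{sh}w=U_{sh}(h\cdot\nabla_Aw)$.
Integrating over $0\le s\le1$ gives $\|w-U_hw\|\le|h|\,\|\nabla_Aw\|$. Therefore
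$$
\|w-Mw\|\le t\,\|\nabla_Aw\|,\qquad\text{where}\quad
Mw=\frac1{\pi t^2}\int_{|h|<t}U_hw\,dm(h).
$$
Put $Kw=\mathbf 1_E\,Mw$. Since $\Delta\psi\ge0$ everywhere and $t^2\Delta\psi\ge1$
off $E$, the identity (\ref{identity}) yields
\begin{equation}\label{approx}
\begin{split}
\|w-Kw\|^2&=\int_E|w-Mw|^2\,dm+\int_{\C\setminus E}|w|^2\,dm\\
&\le t^2\|\nabla_Aw\|^2+t^2\int_\C|w|^2\Delta\psi\,dm=4t^2\|Lw\|^2 .
\end{split}
\end{equation}
The integral kernel of $K$ has modulus $1/(\pi t^2)$ on
$\{(z,\zeta):z\in E,\ |z-\zeta|<t\}$ and vanishes elsewhere, so
$\|K\|_{\mathcal S^2}^2=m(E)/(\pi t^2)$.

Now let $V$ be a subspace admitted in the definition of $\nu(4t)$, with orthonormal
basis $w_1,\dots,w_d$. By (\ref{approx}) we have $\|w_j-Kw_j\|\le1/2$, hence
$\|Kw_j\|\ge1/2$, and
\[
\frac d4\le\sum_{j=1}^d\|Kw_j\|^2\le\|K\|_{\mathcal S^2}^2=\frac{m(E)}{\pi t^2}.
\qedhere
\]
\end{proof}

\begin{Proposition}\label{lower}
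There is an absolute constant $c_0>0$ such that $\nu(c_0t)\ge d$ whenever
$\Delta\psi\le t^{-2}$ on $d$ disjoint discs of radius $t$.
\end{Proposition}

\begin{proof}
Let $D(z_0,t)$ be one of the discs. Choose $g$ holomorphic in it so that
$\operatorname{Re}g$ is the harmonic function with the boundary values of $\psi$.
Since $0\le\Delta\psi\le t^{-2}$, the maximum principle gives
$$
-\frac14\le\frac{|z-z_0|^2-t^2}{4t^2}\le\psi(z)-\operatorname{Re}g(z)\le0,
\qquad z\in D(z_0,t).
$$
Fix a nonzero $\chi\in C_c^\infty(D(0,1))$, let $\chi_0(z)=\chi((z-z_0)/t)$, and
put $w=e^{\psi-\bar g}\chi_0$. As $\partial\bar g=0$, we have
$Lw=-e^{\psi-\bar g}\partial\chi_0$. Thus
$$
\|w\|\ge e^{-1/4}t\,\|\chi\|,\qquad \|Lw\|\le\|\partial\chi\|,
$$
and so $\|w\|>c_0t\|Lw\|$ with $c_0=\|\chi\|/(2\|\partial\chi\|)$. The $d$
functions obtained in this way have disjoint supports, so the same inequality holds
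for all their nonzero linear combinations.
\end{proof}

\section{Singular values of $N$ on $L^2(e^{-2\phi})$}

We return to the weight $\phi$, whose Laplacian is a nonzero doubling measure.

\begin{Theorem}\label{counting}
The operator $N$ is bounded if and only if $\rho$ is bounded. In that case
(\ref{count}) holds, with $C$ depending only on $C_\mu$.
\end{Theorem}

\begin{proof}
Take $\psi$ from Lemma \ref{smooth}, say with $|\psi-\phi|\le c$ a.e.\ and
$a^{-2}\le\rho^2\Delta\psi\le a^2$. The norms $\|\cdot\|_\phi$ and $\|\cdot\|_\psi$
differ by a factor of at most $e^c$. So do $\|Nf\|_\phi$ and $\|N_\psi f\|_\psi$,
which are the minima of these norms over the same set of solutions. Hence $N$ is
bounded exactly when $N_\psi$ is, and then Lemma \ref{dual} gives
\begin{equation}\label{change}
\nu(e^{2c}t)\le n(t,N)\le\nu(e^{-2c}t).
\end{equation}

If $\Delta\psi(z)<t^{-2}$, then $\rho(z)>t/a$. By Proposition \ref{upper},
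\begin{equation}\label{up}
\nu(4t)\le\frac4{\pi t^2}\,m\{\rho>t/a\}.
\end{equation}
For the opposite bound, take a maximal family of disjoint discs of radius $t$
centered in $\{\rho>(a+1)t\}$. The concentric discs of radius $2t$ cover this set.
On each disc of the family we have $\rho>at$ by (\ref{lip}), and therefore
$\Delta\psi\le t^{-2}$. Proposition \ref{lower}, applied to finite subfamilies,
gives
\begin{equation}\label{down}
\nu(c_0t)\ge\frac1{4\pi t^2}\,m\{\rho>(a+1)t\}.
\end{equation}

If $\rho$ is bounded, then $\nu(t)=0$ for large $t$ by (\ref{up}), so $N$ is
bounded by Lemma \ref{dual}. If $N$ is bounded, then (\ref{change})--(\ref{down})
give (\ref{count}). For $t\ge\|N\|$ this shows that the open set $\{\rho>Ct\}$ has
area zero, so it is empty.
\end{proof}

The theorem of Constantin and Ortega-Cerd\`a now follows by integration.

\begin{Theorem}\label{main}
Let $0<p<\infty$. Then $N\in\mathcal S^p$ if and only if $p>2$ and (\ref{crit})
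holds. In particular, $N$ is never Hilbert--Schmidt.
\end{Theorem}

\begin{proof}
Suppose that $p>2$ and (\ref{crit}) holds. By (\ref{lip}) we have
$\rho\ge\rho(z)/2$ on $D(z,\rho(z)/2)$, whence
$\pi(\rho(z)/2)^p\le\int_\C\rho^{p-2}\,dm$. So $\rho$ is bounded, and by Theorem
\ref{counting} so is $N$. For both implications we may therefore assume that $N$ is
bounded. By (\ref{layer}), (\ref{count}), a dilation in $t$ and Tonelli's theorem,
$$
\|N\|_{\mathcal S^p}^p\sim\int_0^\infty t^{p-3}\,m\{\rho>t\}\,dt
=\int_\C\int_0^{\rho(z)}t^{p-3}\,dt\,dm(z).
$$
The inner integral is infinite for $p\le2$, and equals $\rho(z)^{p-2}/(p-2)$ for
$p>2$.
\end{proof}

\noindent{\bf Remark.} By (\ref{lip}), the sets $\{\rho>t\}$ all have finite area
exactly when $\rho$ vanishes at infinity, so Theorem \ref{counting} also contains
the compactness criterion of \cite{jj}. For $\phi(z)=|z|^\alpha$ with $\alpha>2$,
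the function $\rho$ is comparable to $(1+|z|)^{1-\alpha/2}$, and (\ref{count})
shows that the $j$-th singular value of $N$ is comparable to $j^{1/\alpha-1/2}$.

\end{document}
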